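\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}}
\nc{\hg}{\mathfrak{h}} \nc{\ngo}{\mathfrak{n}} \nc{\ug}{\mathfrak{u}}
\nc{\zg}{\mathfrak{z}} \nc{\ag}{\mathfrak{a}} \nc{\eg}{\mathfrak{e}}
\nc{\lgo}{\mathfrak{l}} \nc{\qg}{\mathfrak{q}} \nc{\sg}{\mathfrak{s}}
\nc{\rg}{\mathfrak{r}} \nc{\slg}{\mathfrak{sl}} \nc{\sog}{\mathfrak{so}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\lca}{\mathcal{L}} \nc{\aca}{\mathcal{A}}
\nc{\SO}{\mathrm{SO}} \nc{\Sl}{\mathrm{SL}} \nc{\Gl}{\mathrm{GL}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\unm}{\tfrac12} \nc{\unc}{\tfrac14}
\DeclareMathOperator{\ad}{ad} \DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rc}{Rc} \DeclareMathOperator{\Der}{Der}
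\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sym}{sym} \DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{teointro}{Theorem}

\title[Homogeneous Ricci solitons via a convex function]{Homogeneous Ricci solitons in low dimensions via a convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Arroyo--Lafuente classification of expanding algebraic solitons up to dimension $5$, and of their results on the generalized Alekseevskii conjecture up to dimension $6$. We start from the same structure theorem. The analysis of the possible isotropy groups is then replaced by a single argument, valid in every dimension: the logarithm of a suitable harmonic function is concave, and this gives a fixed point for a maximal compact subgroup.
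\end{abstract}

\maketitle

\section{Introduction}\label{int}

A \emph{Ricci soliton} is a complete Riemannian manifold $(M,g)$ such that
\begin{equation}\label{soliton}
\Rc(g)=cg+\lca_Xg
\end{equation}
for a constant $c$ and a complete vector field $X$. We are concerned with homogeneous solitons which are \emph{expanding}, meaning that $c<0$. By \cite{Jab15a,LL,Jab14}, each of them has a presentation $(G/K,g)$ as an \emph{algebraic soliton}: for a reductive decomposition $\ggo=\kg\oplus\pg$, the Ricci operator is
\begin{equation}\label{algsol}
\Ric=cI+D_\pg,\qquad D\in\Der(\ggo),\quad D\kg=0,
\end{equation}
where $D_\pg$ is the operator induced on $\pg\simeq\ggo/\kg$. On a simply connected space, \eqref{algsol} implies \eqref{soliton}. When $K$ is trivial and $G$ is simply connected and solvable, one speaks of a \emph{solvsoliton}.

The purpose of this article is to simplify the proof of the following results of Arroyo and Lafuente \cite{AL15}.

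\begin{teointro}\label{main34}
A simply connected expanding algebraic soliton of dimension $3$ or $4$ which is not Einstein is equivariantly isometric to a space in Table \ref{ta34}.
\end{teointro}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|m{6.1cm}|}
\hline
$\dim G/K$ & $G$ & $K$ & Metric\\ \hline
$3,4$ & $S$ & $e$ & Solvsoliton.\\ \hline
$3,4$ & $\SO(2)\ltimes S$ & $\SO(2)$ & Solvsoliton on $S$.\\ \hline
$3$ & $\Sl_2(\RR)\times\RR$ & $\SO(2)$ & $\RR H^2\times\RR$.\\ \hline
$4$ & $\Sl_2(\RR)\times\RR^2$ & $\SO(2)$ & $\RR H^2\times\RR^2$.\\ \hline
$4$ & $\Sl_2(\RR)\ltimes\RR^2$ & $\SO(2)$ & Any invariant metric. It is not a product, and has curvatures of both signs.\\ \hline
$4$ & $\Sl_2(\RR)\times(\SO(2)\ltimes\RR^2)$ & $\SO(2)\times\SO(2)$ & $\RR H^2\times\RR^2$.\\ \hline
$4$ & $\SO_0(3,1)\times\RR$ & $\SO(3)$ & $\RR H^3\times\RR$.\\ \hline
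\end{tabular}
\medskip
\caption{Dimensions $3$ and $4$.}\label{ta34}
\end{table}

In the tables, $S$ is a simply connected solvable group, $H_3$ is the Heisenberg group, and $G$ is taken modulo the kernel of its action. The remaining notation is explained in Section \ref{nontrivial}. In the next statement $U$ is the reductive part of $G$, see Theorem \ref{structure}, and the Euclidean factor may be a point.

\begin{teointro}\label{main5}
Let $(G/K,g)$ be a simply connected expanding algebraic soliton of dimension $5$, with $U/K$ almost effective. Unless it is the product of a non-compact homogeneous Einstein manifold and a Euclidean space, it is equivariantly isometric to a space in Table \ref{ta5}.
\end{teointro}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|m{9.3cm}|}
\hline
$G$ & $K$ & Metric\\ \hline
$S$ & $e$ & Solvsoliton.\\ \hline
$\Sl_2(\RR)\times S$ & $\SO(2)$ & $\RR H^2$ with $\Ric=cI$, times a $3$-dimensional solvsoliton with constant $c$.\\ \hline
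$\Sl_2(\RR)\ltimes_{\theta_{\ad}}\RR^3$ & $\SO(2)$ & $\ip_{\alpha,\beta,\beta}$.\\ \hline
$\Sl_2(\RR)\ltimes_{\theta_{12}}\RR^3$ & $\SO(2)$ & Any invariant metric. It splits off a line.\\ \hline
$\Sl_2(\RR)\ltimes_{\theta_{12}}H_3$ & $\SO(2)$ & $\ip_{4\beta^2/\gamma,\beta,\gamma}$. It is not a product.\\ \hline
\end{tabular}
\medskip
\caption{Dimension $5$.}\label{ta5}
\end{table}

The \emph{generalized Alekseevskii conjecture} asserts that expanding algebraic solitons are diffeomorphic to Euclidean spaces. The other two main results of \cite{AL15} concern it. By Corollary 1.1 there, up to dimension $5$ the conjecture holds and the simply connected examples are isometric to solvsolitons. By Theorem 3 there, it holds for simply connected $G/K$ of dimension $6$ with $G$ not semisimple. Our proof of these results makes no use of the dimension, so we obtain both in the following form, first established by B\"ohm and Lafuente \cite{BL23}.

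\begin{teointro}\label{mainall}
Every expanding algebraic soliton is isometric to a solvsoliton, and hence diffeomorphic to a Euclidean space.
\end{teointro}

Let us recall the known proofs. The one in \cite{AL15} starts from the structure theorem of Lafuente and Lauret \cite{LL}. It runs through the possible dimensions of $G/K$, of $G$ and of its nilradical, using the classification of homogeneous spaces in \cite{BB} and a moment map argument. Jablonski and Petersen \cite{JP} shortened the part on the conjecture, after refining \cite{LL} by geometric invariant theory; see also \cite{AL17}. The structure theorem gives nothing beyond the Einstein equation when $G$ is semisimple. In that case these approaches depend on the classifications of Jensen \cite{Jen} and Nikonorov \cite{Nkn}, the latter completed in \cite{AL17}. The reduction to simply connected spaces is taken from \cite{Jab15b}. In arbitrary dimension, the proofs in \cite{BL23} and in the recent work of Martinez Wagner \cite{MW} go through a structure theory for Einstein manifolds with cocompact symmetry groups.

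Of all these results we use only the structure theorem. Besides it, we need standard Lie theory, the Bochner formulas, the Fredholm alternative and the maximum principle. The main point is Proposition \ref{maxcomp}, which says that the semisimple part of $U/K$ is a symmetric space. Once this is known, the tables come down to the representations of $\slg_2(\RR)$ on $\RR^2$ and $\RR^3$.

Several ideas are borrowed. The conclusions of Lemma \ref{split} are due to \cite{JP} and \cite{AL17}, and so are the two curvature arguments in its proof; we replace the invariant theory behind them by a trace identity. That the nilradical may be made abelian is remarked in \cite{AL17}. The work closest to Section \ref{alldim} is \cite{BL23}. From it we take the action of an Iwasawa subgroup, the weighted volume of nilpotent orbits (whose estimate goes back to Lauret \cite{Lau}), and the form of the function $F$ to which the maximum principle is applied. Lemma \ref{harmonic} is a version of their modified Helmholtz decomposition.

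We depart from \cite{BL23} in two ways. First, our weights are the eigenvalues of an explicit derivation, defined like the pre-Einstein derivation of \cite{Nik}. As a result the volume estimate is a direct computation, with no Kirwan--Ness stratification and no submersion formulas. Second, we read the equality case as a convexity statement and conclude at once by a fixed point argument in the manner of \'E.~Cartan. This takes the place of the nilsoliton leaves, the Einstein foliation and the algebraic Ricci estimates of \cite[\S\S9--14]{BL23}.

Section \ref{pre} contains the structure theorem and three lemmas. Theorem \ref{mainall} is proved in Section~\ref{alldim}, and Theorems \ref{main34} and \ref{main5} in Section \ref{lowdim}.

\section{Preliminaries}\label{pre}

\subsection{Riemannian homogeneous spaces}

As in \cite{AL15}, $G$ is connected, acts almost effectively, and has closed image in the isometry group; the last condition amounts to $\Ad(K)$ being compact. We write $o=eK$, and $\pg$ is the orthogonal complement of $\kg$ for the Killing form $B$, which is negative definite on $\kg$. An \emph{equivariant isometry} is an isometry induced by an isomorphism of pairs $(G,K)$.

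We regard the elements of $\ggo$ as Killing fields, so that $|X|_{ax}=|\Ad(a^{-1})X|_x$ for $a\in G$. The metric at $o$ is then a semidefinite form $\ip$ on $\ggo$ with kernel $\kg$. A simply connected effective space is determined by $(\ggo,\kg,\ip)$ up to equivariant isometry.

If $G$ is unimodular and $\{X_i\}$ is an orthonormal basis of any reductive complement, then for $X,Y$ in that complement \cite[7.38]{Bes}
\begin{equation}\label{ricci}
\Rc(X,Y)=-\unm B(X,Y)-\unm\sum_i\la[X,X_i],[Y,X_i]\ra+\unc\sum_{i,j}\la[X_i,X_j],X\ra\la[X_i,X_j],Y\ra .
\end{equation}
On any Riemannian manifold, a Killing field $X$ and a function $u$ satisfy the Bochner formulas
\begin{align}
\unm\Delta|X|^2&=|\nabla X|^2-\Rc(X,X),\label{boch1}\\
\unm\Delta|\nabla u|^2&=|\Hess u|^2+\la\nabla u,\nabla\Delta u\ra+\Rc(\nabla u,\nabla u).\label{boch2}
\end{align}
For endomorphisms we put $\la A,A'\ra=\tr A^tA'$ and $\sym A=\unm(A+A^t)$.

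\subsection{Algebraic structure of homogeneous Ricci solitons}

Let $G/K$ be simply connected, so that $K$ is connected. The nilradical $\ngo$ of $\ggo$ lies in $\pg$. Let $\hg$ be its orthogonal complement in $\pg$, with orthonormal basis $\{Y_i\}$. Put $\ug=\kg\oplus\hg$ and $\theta(Y)=\ad Y|_\ngo$, and define $H\in\pg$ by $\la H,X\ra=\tr\ad X$. Note that $\theta(\kg)$ consists of skew-symmetric maps.

\begin{theorem}[{\cite[Theorem 4.6]{LL}}]\label{structure}
An algebraic soliton $(G/K,g)$ with constant $c<0$ has the following properties.
\begin{itemize}
\item[(i)] $\ug$ is a reductive subalgebra. We denote by $U$ the corresponding connected subgroup.
\item[(ii)] The metric induced on $U/K$ satisfies $\Rc_\ug(Y,Y)=c|Y|^2+|\sym\theta(Y)|^2$ for all $Y\in\ug$.
\item[(iii)] The Ricci operator of $(\ngo,\ip)$ is $cI+D_1$, with $D_1\in\Der(\ngo)$.
\item[(iv)] $\sum_i[\theta(Y_i),\theta(Y_i)^t]=0$, and $\theta(Y)^t\in\Der(\ngo)$ for all $Y\in\ug$.
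\end{itemize}
Conversely, if {\rm(i)--(iv)} hold, then $D_1$ extended by zero on $\ug$ is a derivation of $\ggo$, and $\Ric=cI+(D_1)_\pg-\sym\big((\ad H)_\pg\big)$.
\end{theorem}

Let $\lgo$ be the sum of the non-compact simple ideals of $\ug$, and put $\kg_1=\kg\cap\lgo$ and $\hg_1=\hg\cap\lgo$.

\begin{lemma}\label{split}
Assume {\rm(i)--(iv)} with $c<0$. Then $\ug=\lgo\oplus\eg\oplus\kg_0$, a sum of ideals with $\eg$ central, where:
\begin{itemize}
\item[(a)] $\kg=\kg_1\oplus\kg_0$, $\hg=\hg_1\oplus\eg$ and $\hg_1\perp\eg$.
\item[(b)] For $Y\in\eg$, the map $\theta(Y)^t$ commutes with $\theta(\ug)$, and $|\sym\theta(Y)|^2=-c|Y|^2$.
\item[(c)] Conditions {\rm(ii)} and {\rm(iv)} hold with $\lgo=\kg_1\oplus\hg_1$ in place of $\ug=\kg\oplus\hg$.
\item[(d)] $H\in\eg$, and \eqref{algsol} holds with $D|_\ug=0$ and $D|_\ngo=D_1-\sym\theta(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\ug=\lgo\oplus\ug_c\oplus\zg$, with $\ug_c$ compact semisimple and $\zg$ the center. Let $\{Z_a\}$ be the union of bases of $\ug_c$ and $\zg$ which are orthonormal for an $\ad\ug$-invariant inner product. Put $A_a=\theta(Z_a)$, and consider the operators $T_i=[\theta(Y_i),\cdot\,]$ on $\End(\ngo)$. By (iv) we have $\sum_i[T_i,T_i^t]=0$, so $\sum_i|T_i^tA_a|^2=\sum_i|T_iA_a|^2$. The matrix of $\ad Y_i$ in the basis $\{Z_a\}$ is skew-symmetric, so $\sum_a\la T_i^2A_a,A_a\ra=-\sum_a|T_iA_a|^2$. These two identities give $\sum_{i,a}|(T_i+T_i^t)A_a|^2=0$, that is,
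\begin{equation}\label{commute}
[\sym\theta(Y),\theta(Z)]=0,\qquad Y\in\ug,\quad Z\in\ug_c\oplus\zg .
\end{equation}

For $Z\in\ug_c$, the map $\theta(Z)$ is normal by \eqref{commute} and has imaginary eigenvalues, so it is skew-symmetric. The function $\sum_{Z_a\in\ug_c}|Z_a|^2$ is constant on $U/K$. Hence \eqref{boch1} and (ii) give $\sum_{Z_a\in\ug_c}(|\nabla Z_a|^2-c|Z_a|^2)=0$ at $o$, and so $\ug_c\subset\kg$.

Now let $Z\in\zg$. By \eqref{commute}, $\theta(Z)$ commutes with $\theta(\ug)^t$, so $\theta(Z)^t$ commutes with $\theta(\ug)$. Thus $\tr(\sym\theta(Z)\,\theta(Y))=0$ for $Y\in[\ug,\ug]$, and (ii) gives $\Rc_\ug(Z,Y)=c\la Z,Y\ra$ for such $Y$. On the other hand, the components $Z_\kg$ and $Z_\hg$ both commute with $\kg$, so $\ad_\ug Z_\hg=-\ad_\ug Z_\kg$ vanishes on $\kg$ and is skew-symmetric on $\hg$. The first two terms of \eqref{ricci} therefore cancel, leaving
\begin{equation}\label{riccenter}
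\Rc_\ug(Z,Y)=\unc\sum_{i,j}\la[Y_i,Y_j],Z\ra\la[Y_i,Y_j],Y\ra,\qquad Y\in\ug .
\end{equation}
Choose $Y\in[\ug,\ug]$ with $Z-Y\perp[\ug,\ug]$. Then $0\le\Rc_\ug(Z,Y)=c|Y|^2$, so $|Y|=0$. This proves that $\zg\perp[\ug,\ug]$.

It follows that $\kg$, being the kernel of $\ip$, is the sum of its intersections with $\lgo$, $\ug_c$ and $\zg$. So is $\hg$, because these ideals are $B$-orthogonal. This gives (a), with $\eg=\zg\cap\hg$ and $\kg_0=\ug_c\oplus(\zg\cap\kg)$. The right side of \eqref{riccenter} now vanishes, and (ii) completes (b). Part (c) follows from (a), \eqref{ricci} and the normality of the maps in $\theta(\eg)$. Finally, $H\perp\hg_1\oplus\ngo$, and $\theta(H)^t$ extended by zero on $\ug$ is a derivation of $\ggo$ by (iv) and (b). This gives (d).
\end{proof}

\subsection{Killing fields and harmonic functions}

The next two lemmas hold on any Riemannian manifold $M$.

Let $\qg$ be a Lie algebra of Killing fields with a pointwise linearly independent basis $W_1,\dots,W_m$. Suppose that $W_i\mapsto\lambda_iW_i$ is a derivation of $\qg$, where $\lambda_1\ge\dots\ge\lambda_m>\lambda_{m+1}:=0$. Let $P_j$ be the orthogonal projection of $TM$ onto the span of $W_1,\dots,W_j$, and put
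\[
v_j=|W_1\wedge\dots\wedge W_j|,\qquad b=\sum_{j=1}^m(\lambda_j-\lambda_{j+1})\log v_j,\qquad \Lambda=\sum_{j=1}^m(\lambda_j-\lambda_{j+1})P_j .
\]

\begin{lemma}\label{volume}
We have $\Delta b\ge-\la\Lambda,\Ric\ra$. Moreover, $\la\nabla\log v_j,\nabla u\ra=\la P_j,\Hess u\ra$ for every $\qg$-invariant function $u$.
\end{lemma}

\begin{proof}
Fix $x\in M$. The Gram--Schmidt process turns the $W_i$ into elements $e_1,\dots,e_m\in\qg$ which are orthonormal at $x$, and it changes each $v_j$ by a constant factor. Complete them to an orthonormal basis of $T_xM$. Since $[e_i,\nabla u]=0$ for $i\le m$, at $x$ we have
\[
\la\nabla\log v_j,\nabla u\ra=\sum_{i\le j}\la\nabla_{\nabla u}e_i,e_i\ra=\sum_{i\le j}\la\nabla_{e_i}\nabla u,e_i\ra,
\]
which is the second claim.

For $i,k,l\le m$ put $\mu_{kl}^i=\la[e_k,e_l],e_i\ra_x$. As $e_k$ is a combination of eigenvectors of the derivation with eigenvalues at least $\lambda_k$,
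\begin{equation}\label{triang}
\mu_{kl}^i\neq0\quad\Longrightarrow\quad\lambda_i\ge\lambda_k+\lambda_l\quad\Longrightarrow\quad i<\min\{k,l\}.
\end{equation}
For $i\le m$ and arbitrary $k,l$ put $\Gamma_{ikl}=\la\nabla_{e_k}e_i,e_l\ra_x$, which is skew-symmetric in $k,l$. If also $k\le m$, then $\Gamma_{ikl}-\Gamma_{kil}=\la[e_k,e_i],e_l\ra$. Hence $2\Gamma_{ikl}=\mu_{kl}^i+\mu_{il}^k+\mu_{ki}^l$ for $i,k,l\le m$, and by \eqref{triang} at most one of these three terms is non-zero.

The Gram matrix $\Phi$ of $e_1,\dots,e_j$ is the identity at $x$, so there $\Delta\log v_j=\unm\tr\Delta\Phi-\unm|\nabla\Phi|^2$. By \eqref{boch1} and the identity $(s+t)^2=2s^2+2t^2-(s-t)^2$,
\begin{align*}
\Delta\log v_j+\la P_j,\Ric\ra
&=\sum_{i\le j}\sum_{k,l}\Gamma_{ikl}^2-\unm\sum_{i,k\le j}\sum_l(\Gamma_{ikl}+\Gamma_{kil})^2\\
&=\sum_{i\le j<k,l}\Gamma_{ikl}^2-\sum_{i,k,l\le j}\Gamma_{ikl}^2+\unm\sum_{i,k,l\le j}(\mu_{kl}^i)^2\\
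&\ge\unc\sum_{i\le j<k,l\le m}(\mu_{kl}^i)^2-\unc\sum_{i,k,l\le j}(\mu_{kl}^i)^2\\
&=\unc\sum_{i,k,l\le m}(\mu_{kl}^i)^2\,(\mathbf 1_{i\le j}-\mathbf 1_{k\le j}-\mathbf 1_{l\le j}),
\end{align*}
where the last step uses \eqref{triang} again. Multiplying by $\lambda_j-\lambda_{j+1}\ge0$ and summing over $j$, we get
\[
\Delta b+\la\Lambda,\Ric\ra\ge\unc\sum_{i,k,l\le m}(\mu_{kl}^i)^2(\lambda_i-\lambda_k-\lambda_l)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{harmonic}
Let a connected Lie group $S$ act isometrically on $M$, and suppose that $M$ is equivariantly diffeomorphic to $S\times\Sigma$, with $\Sigma$ a closed connected manifold. Then there is a harmonic function $h>0$ on $M$ such that $h(sx)=\det\Ad(s)\,h(x)$ for all $s\in S$.
\end{lemma}

\begin{proof}
On $S$-invariant functions, $\Delta$ acts as an elliptic operator $\aca$ on $\Sigma$. It has index zero and its kernel consists of the constants. Its image is therefore the annihilator of a smooth density $\nu\neq0$ with $\aca^*\nu=0$. If $\nu$ changed sign, it would annihilate a positive function, and $\aca f>0$ is impossible at a maximum of $f$. So we may take $\nu\ge0$, and then $\nu>0$ by the strong maximum principle.

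Let $ds$ be a right Haar measure, and define $h$ by $h\,d\mathrm{vol}=ds\otimes\nu$. For $\phi\in C_c^\infty(M)$, the function $\bar\phi(x)=\int_S\phi(sx)\,ds$ is $S$-invariant and $\overline{\Delta\phi}=\Delta\bar\phi$. Thus $\int_Mh\,\Delta\phi\,d\mathrm{vol}=\int_\Sigma(\aca\bar\phi)\,\nu=0$, and $h$ is harmonic. Translating a set by $s$ preserves its volume and multiplies its $ds\otimes\nu$-measure by $\det\Ad(s)$, which gives the last claim.
\end{proof}

\section{Proof of Theorem \ref{mainall}: arbitrary dimension}\label{alldim}

\subsection{The isotropy subalgebra}

\begin{proposition}\label{maxcomp}
For a simply connected expanding algebraic soliton, $\kg_1$ is the compact part of a Cartan decomposition of $\lgo$.
\end{proposition}

\begin{proof}
We may assume that $\lgo\ne0$ and $c=-1$.

\smallskip\noindent\emph{Step 1: an auxiliary space.}
Let $L\subset\Gl(\ggo)$ be the connected subgroup with Lie algebra $\ad\lgo\simeq\lgo$. Being linear and semisimple, it has finite center. Its connected subgroup $K_1$ with Lie algebra $\kg_1$ is compact, since it finitely covers $\Ad(K)|_\lgo$. Choose a maximal compact subgroup $K_{\max}\supset K_1$ and an Iwasawa decomposition $L=AN_+K_{\max}$. We must show that $K_1=K_{\max}$.

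Let $V$ be the vector space $\ngo$ with the zero bracket, and let $d=\dim V$. We endow
\[
M=(L\ltimes V)/K_1
\]
with the invariant metric given by $\ip$ on $\hg_1\oplus V$. By \eqref{ricci} and Lemma \ref{split}, (c), for $Y\in\hg_1$ and $X\in V$ we have $\Rc(X,Y)=0$ and
\[
\Rc(Y,Y)=\Rc_\lgo(Y,Y)-|\sym\theta(Y)|^2=-|Y|^2,\qquad
\Rc(X,X)=\unm\sum_i\la[\theta(Y_i),\theta(Y_i)^t]X,X\ra=0,
\]
where now $\{Y_i\}$ is an orthonormal basis of $\hg_1$. So $\Ric=P_V-I$, where $P_V$ is the orthogonal projection onto the tangent spaces of the $V$-orbits. The group $\hat S=AN_+\ltimes V$ acts freely, and $M\simeq\hat S\times K_{\max}/K_1$.

\smallskip\noindent\emph{Step 2: the weights.}
Take a basis $W_1,\dots,W_m$ of $\qg=\ngo_+\ltimes V$ consisting of $\ag$-weight vectors, the first $d$ in $V$ and the others in $\ngo_+$. Let $\alpha_1,\dots,\alpha_m\in\ag^*$ be the weights. Since $\tr\theta=0$ on $\lgo$, the form $\sigma=\sum_i\alpha_i$ is the sum of the positive restricted roots, with multiplicities. The form
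\[
Q(Y,Y')=\sum_i\alpha_i(Y)\alpha_i(Y')=\unm B_\lgo(Y,Y')+\tr\theta(Y)\theta(Y')
\]
is an inner product on $\ag$, invariant under the Weyl group. Define $H_0\in\ag$ by $Q(H_0,\cdot)=\sigma$. If $\alpha$ is a simple root with coroot $\alpha^\vee$, then $Q(\cdot,\alpha^\vee)$ is a positive multiple of $\alpha$, by Weyl invariance, and $\sigma(\alpha^\vee)>0$. Hence every positive root is positive on $H_0$.

Put $\lambda_i=\alpha_i(H_0)+t$ for $i\le d$, and $\lambda_i=\alpha_i(H_0)$ for $i>d$. As $V$ is an abelian ideal, $W_i\mapsto\lambda_iW_i$ is a derivation of $\qg$. Taking $t$ large and reordering within $V$ and within $\ngo_+$, we get $\lambda_1\ge\dots\ge\lambda_m>0$. Thus Lemma \ref{volume} applies, with $P_d=P_V$. The symmetric tensor $E=\Lambda-tP_V$ has eigenvalues $\alpha_i(H_0)$, so
\begin{equation}\label{lapb}
\Delta b\ge\sum_{i>d}\lambda_i=\sigma(H_0)=Q(H_0,H_0)=|E|^2 .
\end{equation}

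Let $u=\log h$, with $h$ given by Lemma \ref{harmonic} for $\hat S$. For $s\in\exp(Y)N_+V$ with $Y\in\ag$, the matrix of $\Ad(s)|_\qg$ is upper triangular with diagonal entries $e^{\alpha_i(Y)}$. Since $\sum_i\lambda_i\alpha_i=Q(H_0,\cdot)=\sigma$, we obtain
\begin{equation}\label{equiv}
b(sx)=b(x)-\sigma(Y),\qquad u(sx)=u(x)+\sigma(Y).
\end{equation}
In particular $u$ is $\qg$-invariant. Also $v_d$ is constant, because the transitive group $L\ltimes V$ acts on $V$ with determinant one. The second part of Lemma \ref{volume} therefore gives $\la P_V,\Hess u\ra=0$ and
\begin{equation}\label{gradb}
\la\nabla b,\nabla u\ra=\la E,\Hess u\ra .
\end{equation}

\smallskip\noindent\emph{Step 3: the maximum principle.}
Put $\Delta_u=\Delta+2\la\nabla u,\nabla\,\cdot\,\ra$. We have $\Delta u=-|\nabla u|^2$ because $h$ is harmonic, and $\Rc(\nabla u,\nabla u)=-|\nabla u|^2$ because $P_V\nabla u=0$. By \eqref{boch2}, \eqref{lapb} and \eqref{gradb},
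\[
\Delta_u\big(\unm|\nabla u|^2\big)=|\Hess u|^2-|\nabla u|^2,\qquad
\Delta_uu=|\nabla u|^2,\qquad
\Delta_ub\ge|E|^2+2\la E,\Hess u\ra .
\]
Adding these, we find that $F=\unm|\nabla u|^2+u+b$ satisfies
\[
\Delta_uF\ge|\Hess u+E|^2 .
\]
By \eqref{equiv}, $F$ is $\hat S$-invariant, so it attains its maximum. By the strong maximum principle it is constant, and hence $\Hess u=-E$.

\smallskip\noindent\emph{Step 4: a fixed point.}
The orbit $L/K_1\subset M$ is totally geodesic, being the fixed set of the isometry induced by $-I_V$. Its tangent spaces are the kernels of $P_V$, on which $E=\Lambda\ge0$. So $w=-u|_{L/K_1}$ is convex, and $\Hess w(\xi,\xi)=0$ only if $\xi$ is orthogonal to the Killing fields in $\ngo_+$. The subspaces $\Ad(k)\ngo_+$, $k\in K_{\max}$, span an ideal, since $L=K_{\max}AN_+$. This ideal is $\lgo$, as there are no compact factors. Therefore
\[
f(x)=\int_{K_{\max}}w(kx)\,dk
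\]
has positive definite Hessian on $L/K_1$.

Let $r$ be the maximum of $w$ on $K_{\max}\cdot o$, and let
\[
C=\{x\in L/K_1:\ w(kx)\le r\ \text{ for all }k\in K_{\max}\}.
\]
This set is closed, non-empty and $K_{\max}$-invariant, and it contains every geodesic segment whose endpoints it contains. It is also compact. Indeed, any point can be written as $x=k\exp(-Y)k'o$, with $k,k'\in K_{\max}$ and $Y$ in the closed positive Weyl chamber, and then $w(k^{-1}x)=w(k'o)+\sigma(Y)$ by \eqref{equiv}. For $x\in C$ this bounds $\sigma(Y)$, and hence $Y$.

Thus $f|_C$ has exactly one minimum point, which must be fixed by $K_{\max}$. So $K_{\max}$ lies in a conjugate of its subgroup $K_1$, and $K_1=K_{\max}$.
\end{proof}

\subsection{The simply connected case}

By Proposition \ref{maxcomp} and Lemma \ref{split}, (a), the solvable subalgebra
\[
\sg=\ag\oplus\eg\oplus\ngo_+\oplus\ngo
\]
is a complement of $\kg$ in $\ggo$ (if $\lgo=0$, put $\ag=\ngo_+=0$). The corresponding subgroup $S$ has an open orbit, which is complete and hence equals $G/K$. The orbit map $S\to G/K$ is then a covering, so it is a diffeomorphism. By Lemma \ref{split}, (d), $D\sg\subset\ngo\subset\sg$. The Ricci operator of $S$ is therefore $cI+D|_\sg$, and $S$ is a solvsoliton.

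\subsection{The general case}

We may take $G$ simply connected, and it suffices to show that $K$ equals its identity component $K^\circ$. The previous case, applied to $G/K^\circ$, gives $G=SK^\circ$. So let $s\in S\cap K$, and write $s=\exp Y\exp X$ with $Y\in\ag\oplus\eg$ and $X\in\ngo_+\oplus\ngo$.

By Lie's theorem, $\Ad(s)$ has the same eigenvalues as $e^{\ad Y}$. They have modulus one, since $\Ad(K)$ is compact. Looking at $\lgo$ we see that $Y\in\eg$. Then the normal map $\theta(Y)$ is skew-symmetric, and $Y=0$ by Lemma \ref{split}, (b). Now $\Ad(s)$ is a unipotent element of a compact group, so it is trivial and $X$ is central.

If $X\neq0$, it is a Killing field of constant non-zero length on $G/K$, and its orbit through $o$ is a closed geodesic. Integrating \eqref{soliton} along this geodesic removes the Lie derivative term and yields $\Rc(X,X)=c|X|^2<0$, which contradicts \eqref{boch1}. Hence $s=e$ and $K=K^\circ$. This proves Theorem~\ref{mainall}.\qed

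\section{Proof of Theorems \ref{main34} and \ref{main5}: $\dim G/K\le5$}\label{lowdim}

Let $(G/K,g)$ be as in either theorem. It is non-compact by Theorem \ref{mainall}, so we may assume that it is not Einstein. Then $\ngo\ne0$ by Lemma \ref{split}, (d).

By Proposition \ref{maxcomp}, $L/K_1$ is a symmetric space of non-compact type, or a point if $\lgo=0$. If it has dimension $2$ or $3$, it is $\RR H^2$ or $\RR H^3$, with $\lgo=\slg_2(\RR)$ or $\sog(3,1)$. The ideal $\kg_0$ of $\ug$ acts trivially on $\hg$, so it acts faithfully on $\ngo$, and it is zero under the hypothesis of Theorem \ref{main5}. Also, $\theta$ is injective on $\eg$, because the center of $\ggo$ lies in $\ngo$. We will use twice that
\begin{equation}\label{scalar}
\text{if $\ngo$ is abelian and $\theta(\eg)\subset\RR I$, then $\eg=0$.}
\end{equation}
Indeed, otherwise $\eg=\RR Y$ with $|Y|=1$ and $\theta(Y)=aI$. Then $H=(a\dim\ngo)Y$, and Lemma \ref{split}, (b) gives $\theta(H)=(a^2\dim\ngo)I=-cI=D_1$. So $D=0$ and $g$ would be Einstein.

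\subsection{$\theta(\lgo)=0$}

Here $\ggo=\lgo\oplus(\kg_0\ltimes\rg)$, with $\rg=\eg\oplus\ngo$. By Lemma \ref{split}, (d), $G/K$ is the Riemannian product of $L/K_1$, which has $\Ric=cI$, and a solvsoliton $R$ with Lie algebra $\rg$ and constant $c$.

Suppose first that $\lgo\ne0$. If $\dim R=3$ we obtain the second row of Table \ref{ta5}. If $\dim R\le2$ then $R$ has constant curvature, and $\eg=0$, since otherwise $R$ and $G/K$ would have $\Ric=cI$. So $R$ is abelian and flat, and $\kg_0\subset\sog(\rg)$. In dimension $5$ these are among the products set aside in Theorem \ref{main5}. In dimensions $3$ and $4$ they are the four products in Table \ref{ta34}.

Suppose now that $\lgo=0$, so that $G=K\ltimes R$. In dimension $5$ we obtain the first row of Table~\ref{ta5}. In dimensions $3$ and $4$ we obtain the first two rows of Table \ref{ta34}, once we check that $\dim\kg\le1$.

If $\ngo$ is not abelian, $\kg$ acts faithfully on the generating subspace $\ngo\cap[\ngo,\ngo]^\perp$. Either this is a plane, or $\ngo=\hg_3\oplus\RR$ and it is a $3$-dimensional space which meets the center in an invariant line. In both cases $\kg\subset\sog(2)$. If $\ngo$ is abelian, then $\eg\ne0$ because $g$ is not flat, and so $\dim\ngo\le3$. Then $\dim\kg\ge2$ would force $\kg=\sog(3)$ and hence $\theta(\eg)\subset\RR I$, contrary to \eqref{scalar}.

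\subsection{$\theta(\lgo)\neq0$}\label{nontrivial}

Now $\dim\ngo\ge2$. As $\sog(3,1)$ cannot act non-trivially on $\RR^2$, we have $\lgo=\slg_2(\RR)$ and $\dim\ngo\le3$. If $\dim\ngo=2$, only the scalars commute with $\theta(\lgo)$, so $\kg_0=0$, and $\eg=0$ by \eqref{scalar}. If $\dim\ngo=3$, then $\dim G/K=5$, and again $\eg=\kg_0=0$. Thus $\ggo=\slg_2(\RR)\ltimes\ngo$, and we may assume that $\kg=\RR Z$ and $\hg=\RR Y_1\oplus\RR Y_2$, where
\[
Z=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right],\qquad
Y_1=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right],\qquad
Y_2=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right].
\]
There are three possible representations:
\begin{itemize}
\item the standard one on $\RR^2$, with its usual basis $X_1,X_2$;
\item its sum $\theta_{12}$ with a trivial representation $\RR X_3$;
\item the adjoint representation $\theta_{\ad}$, with basis $(X_1,X_2,X_3)=(Y_1,Y_2,Z)$.
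\end{itemize}
If $\ngo$ is not abelian, it is the Heisenberg algebra $\hg_3$. Its center is an invariant line, so $\theta=\theta_{12}$, and we scale $X_3$ so that $[X_1,X_2]=X_3$.

The $K$-invariant inner products with $\hg\perp\ngo$ are the $\ip_{\alpha,\beta,\gamma}$, for which the vectors $Y_i,X_j$ are orthogonal and
\[
|Y_1|^2=|Y_2|^2=\alpha,\qquad|X_1|^2=|X_2|^2=\beta,\qquad|X_3|^2=\gamma
\]
(omit $X_3$ and $\gamma$ if $\ngo=\RR^2$). For $\theta\ne\theta_{\ad}$ the isotropy summands are pairwise inequivalent, so these are all the invariant inner products. By Theorem \ref{structure} and Lemma \ref{split}, (d), the expanding algebraic solitons among them are exactly those satisfying (ii)--(iv) with $c<0$.

Condition (iv) holds whenever $\theta(Y_1)$ and $\theta(Y_2)$ are symmetric. This is so if $\theta\neq\theta_{\ad}$, and also if $\theta=\theta_{\ad}$ and $\beta=\gamma$. For $\theta_{\ad}$, the last diagonal entry of $\sum_i[\theta(Y_i),\theta(Y_i)^t]$ is $8(\gamma/\beta-\beta/\gamma)$, so $\beta=\gamma$ is also necessary. The Ricci operator of $U/K$ is $-\frac4\alpha I$. Hence (ii) says that $c=-12/\alpha$ for $\theta_{\ad}$, and $c=-6/\alpha$ otherwise. Condition (iii) is automatic for abelian $\ngo$. The Ricci operator of $\hg_3$ is $\frac{\gamma}{2\beta^2}\diag(-1,-1,1)$, so there (iii) says that $c=-3\gamma/(2\beta^2)$, that is, $\alpha=4\beta^2/\gamma$. We have obtained the remaining rows of both tables.

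It remains to justify the geometric comments in those rows. For $\theta_{12}$ on $\RR^3$, the line $\RR X_3$ is an orthogonal direct factor of $\ggo$. In every case, the orbit of the nilradical through $o$ has shape operators $\pm\theta(Y_i)/\sqrt\alpha\neq0$. For $\ngo=\RR^2$, the Gauss equation then shows that the plane $\ngo$ has sectional curvature $2/\alpha$, while $U/K$ is a totally geodesic hyperbolic plane. Finally, let $\ngo=\RR^2$ or $\hg_3$. The de Rham factors are tangent to sums of isotropy summands, and by integrability the one tangent to $X_1,X_2$ is tangent to all of $\ngo$. A non-trivial splitting would thus be $\hg\oplus\ngo$, and the orbit of the nilradical would be totally geodesic, which it is not. So these metrics are not products.\qed

\end{document}
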